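\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\Hcal{{\mathcal H}}
\newcommand\Pcal{{\mathcal P}}
\newcommand\ZZ{{\mathbb Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Cyclic Orderings of Split and Nearly Uniform Matroids]{Cyclic Orderings of Split Matroids and Nearly Uniform Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05B35; Secondary: 05D40}

\begin{abstract}
Kajitani, Ueno, and Miyano conjectured that the elements of a uniformly dense matroid of rank $r$ can be placed on a circle so that any $r$ consecutive ones form a basis. We prove their conjecture for all split matroids. We also prove Gabow's conjecture, and its extension to any number of disjoint bases, for matroids whose circuits have more than $r-c$ elements and whose hyperplanes have fewer than $r+c$ elements, where $c=\lfloor r/100\rfloor$. The first proof is in the spirit of the local repair method that Yu and Yuen used for White's conjecture.
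\end{abstract}

\maketitle

\section{Introduction}

The exchange axiom lets one walk between two bases of a matroid one element at a time. As a result, disjoint bases of a rank $r$ matroid can be written in a row so that any $r$ consecutive elements form a basis. Closing the row into a circle is much harder. Call a set of $r$ consecutive elements of a linear or cyclic ordering a {\em window}, and call the ordering {\em valid} if all its windows are bases. In a cyclic ordering of a ground set $E$ of size $n$, each element lies in $r$ of the $n$ windows. A valid one can therefore exist only if the matroid is {\em uniformly dense}, that is,
$$r|X|\leq n\rk(X)\quad\text{for all }X\subset E.$$
In 1988, Kajitani, Ueno, and Miyano \cite{KUM} proposed the converse.

\begin{conjecture}\label{conj:KUM}
Every uniformly dense matroid has a valid cyclic ordering.
\end{conjecture}

When the ground set is a disjoint union of bases, one may ask to keep each of them in one piece. The case $k=2$ of the next statement is Gabow's 1976 conjecture on serial symmetric exchanges \cite{Gabow}, and the general form is due to B\'erczi, J\'anosik, and M\'atrav\"olgyi \cite{BJM}.

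\begin{conjecture}\label{conj:Gabow}
The union of pairwise disjoint bases $B_1,\ldots,B_k$ has a valid cyclic ordering in which each $B_i$ is an interval.
\end{conjecture}

Gabow's conjecture is known for strongly base orderable, sparse paving \cite{Bonin}, split \cite{BS}, and regular \cite{BMS} matroids; see \cite{BJM,BZ} for its history. Bonin \cite{Bonin} also proved Conjecture~\ref{conj:KUM} for sparse paving matroids. The results closest to ours are those of van den Heuvel--Thomass\'e, McGuinness, and B\'erczi--J\'anosik--M\'atrav\"olgyi.

\begin{theorem}\cite{HT}\label{thm:coprime}
Conjecture~\ref{conj:KUM} holds when $\gcd(n,r)=1$.
\end{theorem}

\begin{theorem}\cite{McG}\label{thm:McG}
Conjecture~\ref{conj:KUM} holds for paving matroids.
\end{theorem}

\begin{theorem}\cite{BJM}\label{thm:BJM}
Conjecture~\ref{conj:Gabow} holds for split matroids. In particular, Conjecture~\ref{conj:KUM} holds for split matroids whose rank divides $n$.
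\end{theorem}

Our first result settles the split case with no condition on $n$ and $r$.

\begin{theorem}\label{thm:A}
Conjecture~\ref{conj:KUM} holds for split matroids and for their direct sums.
\end{theorem}

Our second result goes beyond split matroids. For an integer $c\geq 1$, say that a matroid has {\em defect at most $c$} if all its circuits have more than $r-c$ elements and all its hyperplanes have fewer than $r+c$ elements. Defect at most $1$ means sparse paving. We allow a defect that is linear in the rank.

\begin{theorem}\label{thm:B}
Let $M$ be a matroid of defect at most $c$ and rank $r\geq 100c$. Then
\begin{enumerate}
\item Conjecture~\ref{conj:Gabow} holds for $M$ and every $k$;
\item if $n\geq 4r$, then $M$ has a valid cyclic ordering.
\end{enumerate}
\end{theorem}

Both classes arise naturally. Split matroids come from subdivisions of the hypersimplex \cite{JS}. They include all paving matroids and their duals, so Theorem~\ref{thm:A} contains Theorem~\ref{thm:McG}, which we do not use. They also satisfy White's exchange conjecture \cite{Ercan}, although it fails in general \cite{Larson}. The matroid of a linear code has defect at most $c$ exactly when the code and its dual are within $c$ of the Singleton bound, as for algebraic geometry codes on curves of genus $c$. Already for $c=2$ such a matroid need not be split. Girth hypotheses of a similar kind appear in work on Rota's basis conjecture \cite{FM}. We do not decide either conjecture for arbitrary matroids.

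\subsection{Outline of the Strategy}

Our argument for split matroids is in the spirit of the proof of White's conjecture for paving matroids by Yu and Yuen \cite{YY}, which builds on work of Han, Micha\l ek, and Weigert \cite{HMW}. They solve the problem in a relaxation of the matroid, then repair the solution locally wherever it meets a non-basis. If every candidate repair fails, pairs of stressed hyperplanes must cover the ground set, and this is incompatible with the bound on their intersections. We repair orderings instead of exchange sequences, and we use a similar intersection bound.

For Theorem~\ref{thm:A}, we start from an ordering in which every $g$-th window is a basis, where $g=\gcd(n,r)$. Assume $0<r<n$ and write $n=ag$, $r=bg$. A {\em block cycle} is a partition $(G_i)_{i\in\ZZ_a}$ of $E$ into sets of size $g$ such that every
$$W_i:=G_i\cup G_{i+1}\cup\cdots\cup G_{i+b-1}$$
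is a basis. Uniformly dense matroids have block cycles by \cite{HT}. A {\em refinement} is an ordering of each block for which $G_0,G_1,\ldots,G_{a-1}$ becomes a valid cyclic ordering. Refinements need not exist, even for sparse paving matroids, but one repair is enough.

\begin{theorem}\label{thm:C}
Let $M$ be a connected split matroid with $0<r<n$. Every block cycle of $M$ has a refinement, possibly after interchanging one pair of elements between two consecutive blocks.
\end{theorem}

The proof runs as follows.
\begin{enumerate}
\item If a longest partial refinement is incomplete, then pairs of stressed sets cover the unordered elements;
\item these pairs cover the ordered elements in the same way, or else an ordered element could be traded for an unordered one;
\item connectivity gives two consecutive blocks with different pairs, and the intersection bound then yields an interchange that destroys this structure.
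\end{enumerate}
For $b=1$, the structure in (1) and the backward induction in (2) are due to \cite{BJM}. We give a shorter version that works for every $b$. Step (3) is new, and it removes the divisibility condition.

For Theorem~\ref{thm:B}, we start from a random solution in the uniform matroid, that is, a random ordering of each basis. An element that would create a non-basis is postponed until it fits. A double count shows that most of the time nothing is waiting. Such a repair may get stuck near the end of a basis, so we run it from both ends and join the two halves.

\section{Background}

We use standard matroid terminology as in \cite{Oxley}. Throughout, $M$ is a matroid of rank $r$ on a set $E$ of size $n$, with rank function $\rk$ and closure $\cl$.

\begin{definition}\cite{BKSYY}\label{def:split}
$M$ is {\em elementary split} if there are a family $\Hcal$ of subsets of $E$ and integers $(r_H)_{H\in\Hcal}$ such that
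\begin{equation}\label{eq:int}
|H\cap H'|\leq r_H+r_{H'}-r\quad\text{for distinct }H,H'\in\Hcal,
\end{equation}
and the bases of $M$ are the $r$-sets $X$ with $|X\cap H|\leq r_H$ for all $H\in\Hcal$.
\end{definition}

We call the members of $\Hcal$ {\em stressed sets}, after \cite{FS}. Dropping one of them is a relaxation, and dropping all of them gives a uniform matroid. When every $r_H$ equals $r-1$, inequality \eqref{eq:int} is the bound $|H\cap H'|\leq r-2$ used in \cite{YY}. A {\em split matroid} is a direct sum of an elementary split matroid and uniform matroids.

\begin{theorem}\cite{JS,BKSYY}\label{thm:components}
Every connected component of a split matroid is elementary split.
\end{theorem}

We need two results on general matroids.

\begin{theorem}\cite{EF}\label{thm:union}
Let $M_1,\ldots,M_l$ be matroids on $E$. Then $E$ has a partition into sets $I_1,\ldots,I_l$ with $I_j$ independent in $M_j$ if and only if $|X|\leq\sum_j\rk_{M_j}(X)$ for all $X\subset E$.
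\end{theorem}

\begin{theorem}\cite[Theorem~2.1]{HT}\label{thm:HT}
Let $M$ be loopless, let $D$ be a positive integer, and let $\omega:E\to\ZZ_{\geq 0}$ satisfy $\sum_{e\in X}\omega(e)\leq D\rk(X)$ for all $X\subset E$. Then there is a map $\phi:E\to\ZZ_D$ such that, for each $j\in\ZZ_D$, the elements $e$ with $j\in\{\phi(e),\ldots,\phi(e)+\omega(e)-1\}$ form an independent set.
\end{theorem}

The next two propositions are known (compare \cite{HT}); their proofs are short, so we include them.

\begin{proposition}\label{prop:blocks}
A uniformly dense matroid with $0<r<n$ has a block cycle.
\end{proposition}

\begin{proof}
The matroid is loopless. Apply Theorem~\ref{thm:HT} with $\omega\equiv b$ and $D=a$, and put $G_i=\phi^{-1}(i)$. The $a$ sets $W_i$ are independent and their sizes add up to $bn=ar$, so they are bases. Comparing $W_i$ with $W_{i+1}$ gives $|G_i|=|G_{i+b}|$. Since $b$ generates $\ZZ_a$, all blocks have size $g$.
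\end{proof}

\begin{proposition}\label{prop:linear}
The following hold in every matroid.
\begin{enumerate}
\item Let $Y,Y'$ be bases. For every ordering $x_1,\ldots,x_m$ of $Y\setminus Y'$ there is an ordering $y_1,\ldots,y_m$ of $Y'\setminus Y$ such that $(Y\setminus\{x_1,\ldots,x_s\})\cup\{y_1,\ldots,y_s\}$ is a basis for every $s$.
\item Let an independent set $I$ and bases $D_1,\ldots,D_l$, $l\geq 1$, be pairwise disjoint. They can be ordered so that $I,D_1,\ldots,D_l$ is a valid linear ordering.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply the exchange axiom $m$ times. For (2), extend $I$ to a basis $Y\subset I\cup D_1$ and apply (1) with $Y'=D_1$. List the $x_s$, then $Y\cap D_1$, then the $y_s$. Now order $D_2,\ldots,D_l$ in turn, using (1) with $Y=D_{j-1}$ and $Y'=D_j$.
\end{proof}

\subsection{Conventions on Notation}

We abbreviate $(X\setminus\{x\})\cup\{y\}$ to $X-x+y$, and similarly for several elements. Indices of blocks are read modulo $a$. Since $1\leq b<a$, the block $G_{i+b}$ is disjoint from $W_i$, and $W_{i+1}=(W_i\setminus G_i)\cup G_{i+b}$.

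For the rest of this section $M$ is elementary split. A stressed set $H$ is {\em tight} at an $r$-set $X$ if $|X\cap H|=r_H$. For distinct $H,H'\in\Hcal$, inequality \eqref{eq:int} gives
$$|X\cap H|+|X\cap H'|=|X\cap(H\cup H')|+|X\cap H\cap H'|\leq r+|H\cap H'|\leq r_H+r_{H'}.$$
This has two consequences, both noted in \cite{BKSYY}.
\begin{enumerate}
\item[(T1)] If some stressed set is tight at $X$, then $X$ is a basis.
\item[(T2)] If $H\neq H'$ are tight at $X$, then $H\cap H'\subset X\subset H\cup H'$.
\end{enumerate}
Let $B$ be a basis and $e\in E$. By (T2), at most one stressed set $H$ is tight at $B$ and has $e\in B\triangle H$. If it exists, we call it the {\em label} of $e$ at $B$. Definition~\ref{def:split} now gives the following test.
\begin{enumerate}
\item[(T3)] For $x\in B$ and $y\notin B$, the set $B-x+y$ fails to be a basis if and only if $x$ and $y$ both have labels at $B$ and these labels are equal.
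\end{enumerate}

A {\em pair} is a set $\Pcal=\{H,H'\}$ of two distinct stressed sets. It is {\em tight} at $B$ if both members are. It {\em separates} an element that lies in exactly one of $H,H'$. It {\em divides} a set $R$ if $R\cap H$ and $R\cap H'$ are non-empty and partition $R$.

\subsection{Two Lemmas on Pairs}

The first lemma recovers a pair from the labels.

\begin{lemma}\label{lem:unique}
Let $\Pcal$ be tight at a basis $B$, and let $R$ be contained in $B$ or disjoint from $B$. Then $\Pcal$ divides $R$ if and only if every element of $R$ has a label at $B$ and the set of these labels is $\Pcal$. In that case the two parts of $R$ are its label classes. In particular, at most one pair that is tight at $B$ divides $R$.
\end{lemma}

\begin{proof}
By (T2), an element of $B$ is separated by $\Pcal$ exactly when it is missing from a member of $\Pcal$, and that member is its label. An element outside $B$ is separated exactly when it lies in a member of $\Pcal$, and again that member is its label.
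\end{proof}

The second lemma carries tightness from one basis to another.

\begin{lemma}\label{lem:transfer}
Let $B,B'$ be bases. If $\Pcal=\{H,H'\}$ is tight at $B$ and separates every element of $B\triangle B'$, then $\Pcal$ is tight at $B'$.
\end{lemma}

\begin{proof}
We have $|B'\cap H|+|B'\cap H'|=|B\cap H|+|B\cap H'|=r_H+r_{H'}$. The two terms on the left are at most $r_H$ and $r_{H'}$, respectively.
\end{proof}

\section{Locked Blocks}\label{sec:locked}

In this section we describe the block cycles that have no refinement. Let $M$ be elementary split with $0<r<n$, and fix a block cycle $(G_i)$.

\begin{definition}
An index $i$ is {\em locked} if some pair is tight at both $W_i$ and $W_{i+1}$ and divides both $G_i$ and $G_{i+b}$.
\end{definition}

A {\em partial refinement of length $t$} consists of distinct elements $e_i^1,\ldots,e_i^t\in G_i$ for each $i$, such that
$$Y_i^s:=W_i-e_i^1\ldots e_i^s+e_{i+b}^1\ldots e_{i+b}^s$$
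is a basis for all $i$ and all $0\leq s\leq t$. Length $0$ is always possible, and length $g$ gives a refinement. We write $R_i:=G_i\setminus\{e_i^1,\ldots,e_i^t\}$.

\begin{proposition}\label{prop:stuck}
Suppose a partial refinement of length $t<g$ cannot be extended. Then there are pairs $\Pcal_i$, $i\in\ZZ_a$, such that
\begin{enumerate}
\item $\Pcal_i$ is tight at $Y_i^t$ and $W_{i+1}$, and divides both $R_i$ and $R_{i+b}$;
\item $\Pcal_{i-b}$ and $\Pcal_i$ divide $R_i$ into the same two parts.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y_i=Y_i^t$. Draw an arc from $x\in R_i$ to $y\in R_{i+b}$ whenever $Y_i-x+y$ is a basis. Since $Y_i\setminus W_{i+1}=R_i$ and $W_{i+1}\setminus Y_i=R_{i+b}$, basis exchange gives every vertex an outgoing and an incoming arc. A closed walk of length $a$ would meet each $R_i$ once and extend the partial refinement, so there is none.\medskip

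{\bf Step 1}: Fix $i$. For $p\in R_i$ and $0\leq j\leq a$, let $N_j(p)\subset R_{i+jb}$ be the non-empty set of endpoints of walks of length $j$ from $p$. We have $p\notin N_a(p)$. Since every vertex has an incoming arc, it follows that $N_j(p)\neq R_{i+jb}$ for every $j\leq a$.

Let $j<a$ and pick $y\in R_{i+(j+1)b}\setminus N_{j+1}(p)$. By (T3), every element of $N_j(p)$ has the same label as $y$ at $Y_{i+jb}$. Call this label $H_j(p)$. Using (T3) again,
\begin{equation}\label{eq:reach}
N_{j+1}(p)=R_{i+(j+1)b}\setminus H_j(p).
\end{equation}

{\bf Step 2}: Pick $p\in R_i$ and $q\in N_a(p)$. Since $q\notin N_a(q)$, the sets $N_a(p)$ and $N_a(q)$ differ. Each $N_{j+1}$ determines all later ones, so \eqref{eq:reach} gives $H_j(p)\neq H_j(q)$ for all $j<a$. As $a\geq 2$, this includes $j=0$ and $j=1$.

The sets $N_1(p)$ and $N_1(q)$ cover $R_{i+b}$, because an uncovered element would have both labels $H_0(p),H_0(q)$ at $Y_i$. They are disjoint, because a common element would have both labels $H_1(p),H_1(q)$ at $Y_{i+b}$. Hence they are the label classes of $R_{i+b}$ at $Y_{i+b}$. By \eqref{eq:reach} they are also its label classes at $Y_i$, with labels $H_0(q)$ and $H_0(p)$. Put $\Pcal_i:=\{H_0(p),H_0(q)\}$.\medskip

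{\bf Step 3}: Step 2 for the index $i-b$ shows that all elements of $R_i$ have labels at $Y_i$, and that exactly two labels occur. These are the labels $H_0(p),H_0(q)$ of $p$ and $q$. By Lemma~\ref{lem:unique}, $\Pcal_i$ divides $R_i$ and $R_{i+b}$, and (2) holds. By Lemma~\ref{lem:transfer}, $\Pcal_i$ is tight at $W_{i+1}$.
\end{proof}

Next we spread this structure to the elements that are already ordered.

\begin{proposition}\label{prop:locked}
If the block cycle has no refinement, then every index is locked.
\end{proposition}

\begin{proof}
Take a partial refinement of maximum length $t<g$, and let $\Pcal_i$ be the pairs from Proposition~\ref{prop:stuck}. We prove the following for $s=t,t-1,\ldots,0$ and all $i$:
\begin{center}
$\Pcal_i$ is tight at $Y_i^u$ for $s\leq u\leq t$, and separates $e_i^u,e_{i+b}^u$ for $s<u\leq t$.
\end{center}
The case $s=t$ is known, and the case $s=0$ proves the proposition. Assume the statement for some $s\geq 1$. By Lemma~\ref{lem:transfer}, it suffices to show that both $\Pcal_{i-b}$ and $\Pcal_i$ separate $e:=e_i^s$, for each $i$. Suppose one of them does not.

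Write $\Pcal_{i-b}=\{K,K'\}$ and $\Pcal_i=\{H,H'\}$, where $K\cap R_i=H\cap R_i$ and $K'\cap R_i=H'\cap R_i$. Since $e\in Y_{i-b}^s$ and $e\notin Y_i^s$, (T2) gives $e\in K\cup K'$ and $e\notin H\cap H'$. By assumption, therefore, $e\in K\cap K'$ or $e\notin H\cup H'$. In either case, after interchanging primed and unprimed names if necessary,
$$e\in K\quad\text{and}\quad e\notin H'.$$

Pick $d\in K\cap R_i$, so that also $d\in K$ and $d\notin H'$. Use $d$ in place of $e$ as the $s$-th element of $G_i$. The only sets that change are $Y_{i-b}^u$ and $Y_i^u$ for $u\geq s$, which become
$$Y_{i-b}^u-e+d\quad\text{and}\quad Y_i^u-d+e.$$
Here $K$ is tight at the first set and $H'$ at the second, so both are bases by (T1).

We obtain another partial refinement of maximum length, in which $e$ is unordered. Proposition~\ref{prop:stuck} gives new pairs $\Pcal'_{i-b}$ and $\Pcal'_i$, and both separate $e$. The sets $R_{i+b}$ and $R_{i-b}$ have not changed. Both $\Pcal_i$ and $\Pcal'_i$ are tight at $W_{i+1}$ and divide $R_{i+b}$, so they are equal by Lemma~\ref{lem:unique}. Likewise $\Pcal_{i-b}=\Pcal'_{i-b}$, since both are tight at $W_{i-b+1}$ and divide $R_{i-b}$. Thus both original pairs separate $e$, a contradiction.
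\end{proof}

Block cycles without a refinement do occur. Let $r=4$ and $E=\ZZ_5\times\{0,1\}$, and put $G_i=\{i\}\times\{0,1\}$. The ten sets $\{(i,\varepsilon),(i+2,1-\varepsilon)\}\cup G_{i+1}$ pairwise share at most two elements, so they are the non-bases of a sparse paving matroid. If $(i,\varepsilon_i)$ comes first in $G_i$, validity requires $\varepsilon_{i+2}\neq\varepsilon_i$ for all $i\in\ZZ_5$, which is impossible. We recall an example of this kind from the closing remarks of \cite{BJM}, and claim no novelty for it.

\section{Split Matroids}\label{sec:split}

We now repair a locked block cycle, and deduce Theorems~\ref{thm:C} and~\ref{thm:A}.

\begin{proposition}\label{prop:unlock}
Let $M$ be a connected elementary split matroid with $0<r<n$, and let $(G_i)$ be a block cycle in which every index is locked. Then there are $i\in\ZZ_a$, $u\in G_i$, and $w\in G_{i+1}$ such that interchanging $u$ and $w$ gives a block cycle in which $i$ is not locked.
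\end{proposition}

\begin{proof}
Let $\Pcal_i$ be the pair that locks $i$.\medskip

{\bf Step 1}: Suppose all $\Pcal_i$ equal one pair $\{H,H'\}$. Then $H$ and $H'$ are non-empty and partition $E$, and $\rk(H)+\rk(H')\leq r_H+r_{H'}=|W_0|=r$. This contradicts connectivity. So we can fix $i$ with $\Pcal_i\neq\Pcal_{i+1}$. Both pairs are tight at $W_{i+1}$; the first divides $G_{i+b}$ and the second divides $G_{i+1}$. By Lemma~\ref{lem:unique} these blocks are different, so $b\geq 2$.\medskip

{\bf Step 2}: At $W_{i+1}$, the set of labels on $G_i$ is $\Pcal_i$, and the set of labels on $G_{i+1}$ is $\Pcal_{i+1}$. Choose $w\in G_{i+1}$ whose label at $W_{i+1}$ is not in $\Pcal_i$. At $W_{i-b+1}$, both members of $\Pcal_{i-b}$ occur as labels on $G_i$. Choose $u\in G_i$ that does not share a label with $w$ at $W_{i-b+1}$.

Interchanging $u$ and $w$ changes only two of the sets $W_j$, and turns them into
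$$W_{i+1}-w+u\quad\text{and}\quad W_{i-b+1}-u+w.$$
Both are bases by (T3), so we again have a block cycle.\medskip

{\bf Step 3}: Suppose a pair $\Pcal'$ locks $i$ in the new block cycle. Since $2\leq b<a$, neither $W_i$ nor $G_{i+b}$ has changed, so $\Pcal'=\Pcal_i$ by Lemma~\ref{lem:unique}. As $w$ now lies in the $i$-th block, $\Pcal_i$ separates $w$. The member of $\Pcal_i$ that misses $w$ is tight at the original basis $W_{i+1}$, which contains $w$. It is therefore the label of $w$ at $W_{i+1}$, contrary to the choice of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:components}, $M$ is elementary split. If a block cycle has no refinement, then all its indices are locked by Proposition~\ref{prop:locked}. Proposition~\ref{prop:unlock} gives an interchange that unlocks one index. The new block cycle has a refinement, again by Proposition~\ref{prop:locked}.
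\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $M$ be a uniformly dense direct sum of split matroids. We may assume $0<r<n$, since otherwise every ordering is valid. Let $M_1,\ldots,M_m$ be the connected components, with sizes $n_l$ and ranks $r_l$. The inequalities $rn_l\leq nr_l$ add up to an equality, so each is an equality. Hence $M_l$ is uniformly dense, and $(n_l,r_l)=(ag_l,bg_l)$ for positive integers $g_l$ with sum $g$. By Theorem~\ref{thm:components}, Proposition~\ref{prop:blocks}, and Theorem~\ref{thm:C}, each $M_l$ has a valid cyclic ordering.

Cut the ordering of $M_l$ into $a$ consecutive segments of length $g_l$. List the first segments of $M_1,\ldots,M_m$, then their second segments, and so on. The component occupying a position depends only on that position modulo $g$. A window has length $bg$, so it contains $r_l$ cyclically consecutive elements of each $M_l$ and is a basis of $M$.
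\end{proof}

\section{Small Defect}\label{sec:defect}

This section proves Theorem~\ref{thm:B}. Throughout, $M$ has defect at most $c$ and $r\geq 100c$.

\subsection{Non-bases Are Rare}

We first bound the number of failed exchanges at a basis.

\begin{lemma}\label{lem:few}
Let $Y$ be a basis. For each $x\in Y$, at most $c$ elements $y\notin Y$ make $Y-x+y$ a non-basis. For each $y\notin Y$, at most $c$ elements $x\in Y$ do so.
\end{lemma}

\begin{proof}
The hyperplane $\cl(Y-x)$ has at most $c$ elements outside $Y-x$. The circuit in $Y+y$ misses at most $c$ elements of $Y$.
\end{proof}

The next bound is a standard exchangeable pair argument.

\begin{lemma}\label{lem:rare}
Let $r/4\leq t\leq 3r/4$, and let $K,A$ be disjoint sets of sizes $r-t$ and $r$. If $T$ is a uniformly random $t$-subset of $A$, then $K\cup T$ is a non-basis with probability at most $5c/r$.
\end{lemma}

\begin{proof}
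Put $X=K\cup T$. Choose $x\in T$ and $y\in A\setminus T$ uniformly and independently, and put $X'=X-x+y$. The pairs $(X,X')$ and $(X',X)$ have the same distribution, so the rank is as likely to rise as to fall.

It can fall only if $y\in\cl(X-x)$. As $X-x$ lies in a hyperplane, this has probability at most $c/(r-t)\leq 4c/r$.

If $X$ is a non-basis, then it contains a circuit and lies in a hyperplane, and each of these differs from $X$ by fewer than $c$ elements. The rank rises whenever $x$ is in the circuit and $y$ is outside the hyperplane. This has conditional probability at least $1-8c/r\geq 4/5$. Thus $\frac45\Pr(X\text{ is a non-basis})\leq 4c/r$.
\end{proof}

\subsection{Repairing from Both Ends}

\begin{proposition}\label{prop:defect}
Let bases $B_1,\ldots,B_k$ and an independent set $I$ be pairwise disjoint, where $k\geq 2$, and $I=\emptyset$ if $k\leq 3$. They can be ordered so that $B_1,B_2,B_3,I,B_4,\ldots,B_k$ (omitting absent terms) is a valid cyclic ordering of their union.
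\end{proposition}

\begin{proof}
Write $A=B_1$, $B=B_2$, and $C=B_3$, with $C=A$ if $k=2$. If $k\geq 4$, fix a valid linear ordering of $I,B_4,\ldots,B_k$ by Proposition~\ref{prop:linear}(2), and let $F_t$ and $L_t$ be its first and last $t$ elements.

Let $A_t,B'_t,C_t$ denote the first $t$ elements of $A,B,C$ in the orderings we seek. The windows that remain to be controlled are indexed by $0\leq t\leq r$. They are the {\em inner windows}
$$(A\setminus A_t)\cup B'_t,\qquad (B\setminus B'_t)\cup C_t,$$
and the {\em outer windows}, which are absent if $k=2$ and otherwise are
$$(C\setminus C_t)\cup A_t\quad(k=3),\qquad\quad (C\setminus C_t)\cup F_t\ \text{ and }\ L_{r-t}\cup A_t\quad(k\geq 4).$$

Take uniformly random orderings $\alpha,\beta,\gamma$ of $A,B,C$. They are independent, except that $\gamma=\alpha$ if $k=2$. For any ordering $\sigma$, write $\sigma_t$ for its $t$-th entry and $\sigma[t]$ for the set of its first $t$ entries.\medskip

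{\bf Step 1}: We repair the outer windows. Call $t$ {\em clean} if the outer windows with index $t$ are bases when $A_t=\alpha[t]$ and $C_t=\gamma[t]$. The indices $0$ and $r$ are clean.

Let $s<s'$ be consecutive clean indices. By Proposition~\ref{prop:linear}(1), we can reorder the entries in positions $s+1,\ldots,s'$ so that all outer windows between $s$ and $s'$ become bases. For $k=3$ we reorder only $\alpha$. For $k\geq 4$ we reorder $\alpha$ for the windows $L_{r-t}\cup A_t$, and we reorder $\gamma$ for the windows $(C\setminus C_t)\cup F_t$ by applying the proposition from $s'$ down to $s$. We make these choices by a fixed rule that depends only on $\alpha[s]$, $\gamma[s]$, and the entries being reordered.

The resulting orderings $\alpha',\gamma'$ make all outer windows bases; if $k=2$, both equal $\alpha$. They have the following properties.
\begin{enumerate}
\item[(P1)] The first $t$ entries of $\alpha,\gamma$ determine whether $t$ is clean. If it is, they determine the first $t$ entries of $\alpha',\gamma'$. The same holds with the last $r-t$ entries in place of the first $t$.
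\item[(P2)] If $t$ is clean, then $\alpha'[t]=\alpha[t]$ and $\gamma'[t]=\gamma[t]$.
\item[(P3)] If $r/4\leq t\leq 3r/4$, then $t$ fails to be clean with probability at most $10c/r$.
\end{enumerate}
Here (P3) follows from Lemma~\ref{lem:rare}, after conditioning on $\gamma$ when $k=3$.\medskip

{\bf Step 2}: We choose the first $\lfloor 3r/4\rfloor$ elements of $B$ in a {\em forward pass}. Suppose $t<\lfloor 3r/4\rfloor$ elements have been chosen, forming a set $S_t$, and that
$$Y_t:=(A\setminus\alpha'[t])\cup S_t,\qquad Z_t:=(B\setminus S_t)\cup\gamma'[t]$$
are bases. This holds for $t=0$. Call $y\in B\setminus S_t$ {\em admissible} if $Y_t-\alpha'_{t+1}+y$ and $Z_t-y+\gamma'_{t+1}$ are bases. By Lemma~\ref{lem:few}, at most $2c$ elements of $B\setminus S_t$ are inadmissible, so at least $r/4-2c\geq r/5$ are admissible. We choose the admissible element that comes first in $\beta$.

Let $p_t$ be the least integer with $S_t\subset\beta[p_t]$, with $p_0=0$. Let $Q_t:=\beta[p_t]\setminus S_t$ be the set of {\em postponed} elements. Then $S_t=\beta[t]$ if and only if $Q_t=\emptyset$. If $Q_t\neq\emptyset$, we call $t$ a {\em release} when $Q_t$ contains an admissible element, and a {\em delay} otherwise.\medskip

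{\bf Step 3}: We count the releases. At a release, one element leaves $Q_t$ for good and none enters. So the number of releases is at most the number of elements that are ever postponed.

By time $t$, the pass has read only the first $p_t$ entries of $\beta$. Condition on $\alpha$, $\gamma$, and the entries read. These determine the admissible elements, and the unread entries are still in uniformly random order. If $t$ is not a release, then all admissible elements are unread. An unread inadmissible element is then postponed only if it precedes all of them, which has probability at most $5/r$. Thus each step postpones at most $10c/r$ new elements in expectation. The expected number of releases is at most
$$\frac{3r}{4}\cdot\frac{10c}{r}=7.5c.$$

{\bf Step 4}: We count the delays in
$$J:=\{t\in\ZZ: r/4+1\leq t\leq 3r/4-1\},\qquad r/2-3\leq|J|\leq r/2.$$
Fix $t\in J$. By (P3), the probability that $t$ or $t+1$ is not clean is at most $20c/r$.

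Now condition on $\beta$ and the first $t$ entries of $\alpha,\gamma$, and suppose that $t$ is clean. By (P1), these data determine $Y_t,Z_t,Q_t$. Suppose $Q_t\neq\emptyset$, and let $y$ be its first element in $\beta$. Each of $\alpha_{t+1}$ and $\gamma_{t+1}$ is uniform on a set of $r-t\geq r/4$ elements. By (P2), $\alpha_{t+1}\in Y_t$ and $\gamma_{t+1}\notin Z_t$. So by Lemma~\ref{lem:few}, with conditional probability at least $1-8c/r$, both
$$Y_t-\alpha_{t+1}+y\quad\text{and}\quad Z_t-y+\gamma_{t+1}$$
are bases. If this happens and $t+1$ is also clean, then $\alpha'_{t+1}=\alpha_{t+1}$ and $\gamma'_{t+1}=\gamma_{t+1}$ by (P2), so $y$ is admissible.

Hence $t$ is a delay with probability at most $28c/r$, and $J$ contains at most $14c$ delays in expectation. Together with Step 3,
\begin{equation}\label{eq:count}
\mathbb{E}\,\big|\{t\in J: S_t\neq\beta[t]\}\big|\leq 21.5c.
\end{equation}

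{\bf Step 5}: Reversing the cyclic order interchanges the roles of $A$ and $C$ and replaces $t$ by $r-t$. It preserves $J$ and (P1)--(P3). So, with the same $\alpha',\beta,\gamma'$, Steps 2--4 also give a {\em backward pass}, which chooses the last $\lfloor 3r/4\rfloor$ elements of $B$ starting from the end. Let $S'_t$ be the set of elements of $B$ left after it has chosen $r-t$ of them. The inner windows with index $t$ are bases when $B'_t=S'_t$, and \eqref{eq:count} holds with $S'_t$ in place of $S_t$.

Since $43c<47c\leq r/2-3\leq|J|$, there are an outcome and an index $t\in J$ with $S_t=\beta[t]=S'_t$. Fill the first $t$ positions of $B$ from the forward pass and the other positions from the backward pass. This uses every element of $B$ once and makes all inner windows bases. With $A$ and $C$ ordered by $\alpha'$ and $\gamma'$, the cyclic ordering is valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
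Part (1) is trivial for $k=1$. For $k\geq 2$ it is Proposition~\ref{prop:defect} with $I=\emptyset$.

For (2), write $n=kr+s$ with $k\geq 4$ and $0\leq s<r$. We claim that $|X|\leq k\rk(X)+\min\{s,\rk(X)\}$ for all $X\subset E$. This is clear if $X$ is independent or spanning. Otherwise $|X|<r+c$ and $\rk(X)\geq r-c$, so $|X|\leq 2\rk(X)$. Apply Theorem~\ref{thm:union} to $k$ copies of $M$ and the truncation of $M$ to rank $s$. Comparing sizes shows that $E$ is partitioned into $k$ bases and an independent set. Proposition~\ref{prop:defect} finishes the proof.
\end{proof}

\section{Open Problems}

Several questions remain.

By duality, it is enough to study Conjecture~\ref{conj:KUM} for $n\geq 2r$. Under the hypotheses of Theorem~\ref{thm:B}, our proof leaves out the sizes $2r<n<4r$ with $n\neq 3r$. There the two stretches next to $B$ overlap or constrain each other with an offset, and (P1) is lost. We expect a valid cyclic ordering to exist in this range as well.

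We have not optimized the constant $100$. Does Gabow's conjecture hold in large rank whenever the defect is at most $(1-\delta)r$, for each fixed $\delta>0$?

Dropping the hypothesis on hyperplanes would be as hard as the general conjecture. Indeed, let $N$ be a rank $c$ matroid whose ground set $D$ is a union of two disjoint bases. Add $2(r-c)$ new elements, and declare an $r$-set $X$ to be a basis if $X\cap D$ spans $N$. All circuits of this matroid have more than $r-c$ elements, and any valid cyclic ordering of it restricts to one of $N$.

Finally, does Theorem~\ref{thm:A} extend to parallel extensions of split matroids? This would allow each element to appear on the circle a prescribed number of times. The test (T3) fails there, so the obstructions in Section~\ref{sec:locked} would have to be classified again.

\end{document}
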